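\documentclass[a4paper,12pt,oneside]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}

\newcommand{\Sone}{\mathbb S^1}
\newcommand{\LL}{\mathscr L}
\newcommand{\Cr}{\operatorname{\mathbf{Cr}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\eps}{\varepsilon}

\title{\LARGE\textbf{A Short Proof of the Phase Transition\\
for Circle Maps with a Flat Interval}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $\mathcal C^2$ monotone circle maps with a flat interval, critical
exponent $\ell>1$ and arbitrary irrational rotation number. Palmisano proved
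that their scalings decay exponentially for $\ell\le2$ and stay away from zero
for $\ell\ge3$. We give a short, self-contained proof of both claims. It
yields the second one for every $\ell>2$, so the transition takes place at
$\ell=2$ whatever the rotation number.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Monotone circle maps which collapse an interval arise as return maps of Cherry
flows on the torus \cite{Cherry} and as truncations of non-invertible circle
maps. Their metric properties are governed by the speed at which the orbit of
the flat interval comes back to it. This speed depends on the order $\ell$ of
the singularities at the two endpoints of the interval. For rotation numbers
of bounded type it changes abruptly at $\ell=2$ \cite{GSTV,GJSTV,P13}.

For a general rotation number, orbits can spend arbitrarily long times near
almost parabolic points, and estimates which lose a constant at each return
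break down. This regime was studied in \cite{P14}. Our aim is to reprove the
main theorem of that paper by a direct argument, in which a long parabolic
passage costs only one constant.

\subsection{Assumptions and Notations}

\paragraph{Hypotheses.} The class $\LL$ consists of the continuous degree one
maps $f$ of $\Sone=\mathbb R/\mathbb Z$ with the following properties.
\begin{enumerate}
\item $f$ is constant on a non-empty open interval $U=(e_-,e_+)$.
\item Outside $\overline U$, the map is $\mathcal C^2$ and $Df>0$.
\item For small $t\ge0$ we have $f(e_\pm\pm t)=h_\pm(t^\ell)$, where $h_+$ and
$h_-$ are $\mathcal C^2$ diffeomorphisms defined near $0$.
\end{enumerate}
The number $\ell$ is the critical exponent. We always assume that $\ell>1$ and
that the rotation number $\rho$ of $f$ is irrational.

\paragraph{Basic Notations.} As in \cite{GJSTV}, $\ul i$ stands for $f^i(U)$.
It is a point if $i\ge1$ and an interval if $i\le0$. The length of an interval
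$I$ is $|I|$, and $s(I)=|f(I)|/|I|$ is the mean slope of $f$ on $I$. We write
$X\lesssim Y$ if $X\le CY$ with a constant $C$ depending only on $f$, and
$X\asymp Y$ if $X\lesssim Y\lesssim X$.

\paragraph{Combinatorics.} Let $a_n$ be the partial quotients of $\rho$ and
$p_n/q_n$ its convergents, so that $q_0=1$, $q_1=a_1$ and
$q_{n+1}=a_{n+1}q_n+q_{n-1}$. We put
\[
d_n=\dist(\ul{q_n},U),\qquad g_n=\dist(\ul{-q_n},U),\qquad
u_n=|\ul{-q_n}|,\qquad \alpha_n=\frac{g_n}{g_n+u_n}.
\]

\subsection{Discussion and Statement of the Results}

The scalings of $f$ are the numbers
\[
\tau_n=\frac{d_n}{d_{n-2}}.
\]
One speaks of degenerate geometry if they tend to zero, and of bounded geometry
if their infimum is positive.

Graczyk, Jonker, \'Swi\c atek, Tangerman and Veerman \cite{GJSTV} proved
degenerate geometry for $\ell\le2$, assuming negative Schwarzian derivative,
and bounded geometry for $\ell>2$, assuming that the $a_n$ are bounded.
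Palmisano removed the assumption on the Schwarzian \cite{P13}. She then treated
arbitrary rotation numbers for $\ell\le2$ and for $\ell\ge3$
\cite[Theorem 1.1]{P14}, with applications to Cherry flows, and left the range
$2<\ell<3$ open. We know of no later treatment of this range. The results of
\cite{PT,T} on unequal exponents give bounded geometry only for bounded $a_n$.
The following statement contains Palmisano's theorem.

\begin{theorem}\label{main}
Let $f\in\LL$ have critical exponent $\ell>1$ and any irrational rotation
number.
\begin{enumerate}
\item For $\ell\le2$, there are $C>0$ and $\mu\in(0,1)$ such that
$\tau_n\le C\mu^n$ for all $n$.
\item For $\ell>2$, we have $\inf_n\tau_n>0$.
\end{enumerate}
\end{theorem}

The proof rests on two inequalities. Both hold for every $\ell>1$, and neither
involves the $a_n$:
\[
\tau_{n+1}^{1+\eps}\le C_\eps\Bigl(\frac{g_{n+1}}{g_n}\Bigr)^{\ell}
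\quad(\eps>0),
\qquad\qquad
g_n^\ell\lesssim\lambda^n d_nu_n\quad(\text{for some }\lambda<1).
\]
The one on the left gives bounded geometry through a one-term recurrence. It
replaces the two-term recurrence of \cite{P14} and the case analysis of matrix
products needed there. The one on the right gives degenerate geometry in one
line. It replaces the recursive inequality for $\alpha_n$ used in
\cite{GJSTV,P13,P14} and the fine estimates of its coefficients. We need
neither the Koebe principle nor a second cross-ratio.

Several ingredients are due to others, although we prove them all. The
cross-ratio inequality is \'Swi\c atek's \cite{Sw}. The a priori bounds of
Subsection~\ref{lemmas}, with the shortest interval argument behind them, come
from \cite[Section 2.1]{GSTV} and \cite{GJSTV}. The inequality on the left is a
relative of the scaling relations of \cite{VT,GSTV}, whose constants depend on
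the $a_n$. The inequality on the right is a variant of an estimate in the proof
of \cite[Proposition 3.2]{GSTV}, which also gains a fixed factor from each
interval $\ul{-q_k}$. In \cite{GSTV} that estimate is combined with a recursion
derived for bounded type, which we do not need. What we add is mainly the
uniform treatment of the parabolic passage in Proposition~\ref{key}, and the
direct deduction of the theorem from the two inequalities.

Without proof we use only Poincar\'e's semiconjugacy, the basic properties of
continued fractions, and the effect of a negative Schwarzian on cross-ratios
(see \cite{dMvS}). Each is stated where it is used.

\section{Technical Tools}

\subsection{Distortion Techniques}

Let $r(x)=\dist(x,U)$.

\begin{fact}\label{power}
On the arc $\Sone\setminus\overline U$ we have $Df=e^{\psi}r^{\ell-1}$, where
$\psi$ is Lipschitz along the arc. Moreover:
\begin{enumerate}
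\item[(a)] if $I$ is an interval near $U$, on one side of it, with endpoints at
distances $y<z$ from $U$, then $|f(I)|\asymp z^\ell-y^\ell$;
\item[(b)] if $I$ is any interval disjoint from $U$, then
$\sup_IDf\lesssim s(I)$.
\end{enumerate}
\end{fact}

\begin{proof}
Near $U$ we have $\psi=\log|\ell\,Dh_\pm(r^\ell)|$. Away from $U$, both
$\log Df$ and $\log r$ are Lipschitz. So $\psi$ is Lipschitz, hence bounded,
and (a) follows by integration. For (b), note that $r$ is concave on $I$, so
$r\ge\frac12\sup_Ir$ on at least half of $I$.
\end{proof}

A \emph{triple} $(L,M,R)$ is a division of a closed interval $T\ne\Sone$ into
three consecutive intervals, $M$ being the middle one. Its cross-ratio is
\[
\Cr(L,M,R)=\frac{|L|}{|L\cup M|}\cdot\frac{|R|}{|M\cup R|}.
\]
Diffeomorphisms with negative Schwarzian derivative decrease $\Cr$. We use
this only for $t\mapsto t^\ell$, whose Schwarzian is $(1-\ell^2)/(2t^2)$.

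\begin{proposition}[Cross-ratio inequality]\label{cri}
Suppose that $f^m(T)\neq\Sone$, that no point lies in more than $k$ of the
intervals $f^i(T)$, $0\le i<m$, and that $f^i(M)\cap U=\emptyset$ for
$0\le i<m$. Then
\[
\Cr(f^mL,f^mM,f^mR)\le K\,\Cr(L,M,R),
\]
where $K$ depends only on $f$ and $k$.
\end{proposition}

\begin{proof}
We may assume that neither $f^m(L)$ nor $f^m(R)$ is a point. One application of
$f$ multiplies the cross-ratio of a triple by
\[
Q=\frac{s(L)}{s(L\cup M)}\cdot\frac{s(R)}{s(M\cup R)}.
\]

If $M\cap U=\emptyset$, then $Q\lesssim1$. By symmetry it is enough to bound
the second factor. When $R$ misses $U$, use Fact~\ref{power}(b). When
$R\supset U$, the factor is at most $|M\cup R|/|R|\le1/|U|$. When $R$ ends
inside $U$, replacing $R$ by $R\setminus U$ increases the factor and brings us
back to the first case.

If $T\cap U=\emptyset$, then $Q\le e^{C|T|}$. Indeed, fix a small $\eta>0$. For
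$|T|\ge\eta$ this follows from $Q\lesssim1$. If $\dist(T,U)\ge\eta$, it follows
from the mean value theorem, since $\log Df$ is Lipschitz there. Otherwise $T$
lies within $2\eta$ of $U$. Then $f$ is a power map, which decreases $\Cr$,
followed by $h_\pm$, and $\log|Dh_\pm|$ is Lipschitz.

Each $f^i(T)$ which meets $U$ contains an endpoint of $U$, so there are at most
$2k$ of them. Also $\sum_{i<m}|f^i(T)|\le k$. Multiplying the $m$ bounds
completes the proof.
\end{proof}

\subsection{Continued Fractions and the Order of Orbits}

There is a continuous monotone degree one map $\pi:\Sone\to\Sone$ with
$\pi\circ f=\pi+\rho$. It is constant on $U$, and we normalize it by
$\pi(U)=0$. Thus $\pi(\ul i)=i\rho$, and the sets $\ul i$ are ordered like the
points $i\rho$. Near $U$ we regard $\pi$ as real valued.

The numbers $\theta_n=(-1)^n(q_n\rho-p_n)$ are positive, decrease to zero, and
satisfy $\theta_{n-1}=a_{n+1}\theta_n+\theta_{n+1}$. In particular
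$\theta_{n-2}>2\theta_n$. For $n\ge1$,
\begin{equation}\label{sep}
\dist(j\rho,\mathbb Z)\ge\theta_n\qquad\text{whenever }0<|j|<q_{n+1}.
\end{equation}
Let $W_n$ be the arc of length $2\theta_n$ centered at $0$, with the endpoint
$q_n\rho$ included and the endpoint $-q_n\rho$ excluded. By \eqref{sep} and the
irrationality of $\rho$, it contains no point $-j\rho$ with $0<j<q_{n+1}$.

We say that a triple is \emph{of level $n$} if $|\pi(T)|\le5\theta_n$ and
$\pi(M)\subset\rho+W_n$.

\begin{corollary}\label{cor}
There is $K=K(f)$ such that, for large $n$, every triple of level $n$ satisfies
\[
\Cr(f^mL,f^mM,f^mR)\le K\,\Cr(L,M,R)\qquad\text{for }0\le m<q_{n+1}.
\]
\end{corollary}

\begin{proof}
We check the hypotheses of Proposition~\ref{cri}. Since $5\theta_n<1$, we have
$f^m(T)\ne\Sone$. If $x\in f^i(T)$, then $\pi(x)-i\rho\in\pi(T)$, and by
\eqref{sep} this holds for at most six indices $0\le i<m$. If $f^i(M)$ met $U$
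for such an $i$, we would have $-(i+1)\rho\in W_n$ with $0<i+1<q_{n+1}$, which
is impossible.
\end{proof}

\paragraph{Standing assumption.} From now on $n$ is large. Arguments are
written for even $n$; for odd $n$ one reverses the orientation of the circle.
For even $n$ the order near $U$ is
\begin{equation}\label{order}
\ul{q_{n-1}}<\ul{-q_n}<\ul{q_{n+1}}<U<\ul{-q_{n+1}}<\ul{q_n}<\ul{-q_{n-1}}.
\end{equation}

\section{Proof of the Second Claim of Theorem \ref{main}}

\subsection{Some Technical Lemmas}\label{lemmas}

The three lemmas below hold for every $\ell>1$.

\begin{lemma}\label{short}
We have $d_n\to0$, and there is $c_0>0$ such that
$\dist(\ul{3q_n},U)\ge(1+c_0)d_n$.
\end{lemma}

\begin{proof}
Let $q=q_n$. Let $x_j$ be the point $\ul j$ for $j\ge1$, and the right endpoint
of $\ul j$ for $j\le0$. The map $f$ sends the triple
\[
L_j=[x_{j-2q},x_j],\qquad M_j=[x_j,x_{j+q}],\qquad R_j=[x_{j+q},x_{j+3q}]
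\]
onto the triple with index $j+1$. The triple with index $1$ is of level $n$.

Let $M_k$ be the shortest of $M_1,\dots,M_{q_{n+1}}$. Since
$\theta_{n+1}<\theta_n$, the interval $R_k$ contains both $M_{k+q}$ and
$M_{k+q-q_{n+1}}$. One of these two indices lies in $[1,q_{n+1}]$, so
$|R_k|\ge|M_k|$. In the same way $L_k$ contains $M_{k-q}$ and
$M_{k-q+q_{n+1}}$, so $|L_k|\ge|M_k|$. Hence $\Cr(L_k,M_k,R_k)\ge1/4$, and
Corollary~\ref{cor} with $m=k-1$ gives
\begin{equation}\label{RM}
|R_1|\ge|M_1|/(4K).
\end{equation}

Since $3\theta_n<\theta_{n-4}$, we have
$M_1\cup R_1\subset[x_1,x_{1+q_{n-4}}]$. By \eqref{RM}, the length of
$[x_1,x_{1+q_n}]=f([x_0,x_{q_n}])$ therefore drops by a definite factor when
$n$ increases by $4$. So the intervals $[x_0,x_{q_n}]$ shrink to a point, and
$d_n\to0$. Now Fact~\ref{power}(a) applies, and it turns \eqref{RM} into
$\dist(\ul{3q_n},U)^\ell-d_n^\ell\gtrsim d_n^\ell$.
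\end{proof}

Consequently, points whose image under $\pi$ is $O(\theta_{n-1})$ are close to
$U$. In the rest of this section we identify a point to the right of $U$ with
its distance from $U$, so that $0$ denotes the endpoint $e_+$. We write
$F=f^{q_n}$. Thus $F(0)=d_n$, and $F(z)>z$ because
$\pi(F(z))=\pi(z)+\theta_n$.

\begin{lemma}\label{return}
If $0\le y<z$, $\pi(y)<\theta_{n-1}$ and $\pi(z)\le3\theta_{n-1}$, then
\[
\frac{F(z)-F(y)}{F(z)}\lesssim
(1-\alpha_n)\,\frac{z^\ell-y^\ell}{g_n^\ell+z^\ell}.
\]
\end{lemma}

\begin{proof}
Let $L$ be the closure of $\ul{-q_n+1}$, let $R=f([y,z])$, and let $M$ be the
interval between them. Since $\pi(M)=\rho+[-\theta_n,\pi(y)]$, this triple is
of level $n-1$. By Fact~\ref{power}(a),
\[
\frac{|L|}{|L\cup M|}\lesssim1-\alpha_n^\ell\le\ell(1-\alpha_n),\qquad
\frac{|R|}{|M\cup R|}\asymp\frac{z^\ell-y^\ell}{g_n^\ell+z^\ell}.
\]
The iterate $f^{q_n-1}$ maps the triple to $\overline U$, $[0,F(y)]$,
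$[F(y),F(z)]$, whose cross-ratio is at least $|U|\,(F(z)-F(y))/F(z)$. It
remains to apply Corollary~\ref{cor}.
\end{proof}

\begin{lemma}\label{apriori}
There is $c_1\in(0,1)$ such that $\alpha_n\le1-c_1$. Moreover,
\begin{equation}\label{bounds}
d_{n+1}<g_n\lesssim d_n\lesssim d_{n-1}\qquad\text{and}\qquad g_n+u_n<d_{n-1}.
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{return} with $y=0$ and $z=(1+c_0)d_n$. This is allowed because
$\pi(z)\le3\theta_n$ by Lemma~\ref{short}. The left-hand side is
$1-d_n/F(z)>c_0/(1+c_0)$. The two factors on the right are at most $1$, so both
are bounded below. This gives $\alpha_n\le1-c_1$ and $g_n\lesssim d_n$. The
strict inequalities are read off from \eqref{order}. Finally,
$d_n<g_{n-1}\lesssim d_{n-1}$.
\end{proof}

\subsection{The Central Part of the Proof}

\begin{proposition}\label{key}
For every $\eps>0$ there is $C_\eps$ such that
\[
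\tau_{n+1}^{1+\eps}\le C_\eps\Bigl(\frac{g_{n+1}}{g_n}\Bigr)^\ell.
\]
\end{proposition}

\begin{proof}
Let $a=a_{n+1}$. We follow under $F$ the gap between $U$ and $\ul{-q_{n+1}}$.
Put $y_j=F^j(0)$ for $0\le j\le a+1$. For $0\le j\le a$, let $z_j$ be the left
endpoint of $\ul{jq_n-q_{n+1}}$. Then $\pi(y_j)=j\theta_n$ and
$\pi(z_j)=j\theta_n+\theta_{n+1}$, so
\[
0=y_0<z_0<y_1<z_1<\dots<y_a<z_a<y_{a+1}.
\]
We have $z_0=g_{n+1}$, $y_1=d_n$, $z_a=g_{n-1}$, and $F(z_j)=z_{j+1}$ for
$j<a$. The point $y_{a+1}$ lies beyond the whole interval $\ul{-q_{n-1}}$.
Define
\[
\xi_0=\Bigl(\frac{g_{n+1}}{g_n}\Bigr)^\ell,\qquad
\xi_j=\frac{z_j-y_j}{z_j}\quad(1\le j\le a).
\]
Lemma~\ref{return} applies to $(y_j,z_j)$ for $0\le j<a$. Together with
$1-t^\ell\le\ell(1-t)$, it gives a constant $B=B(f)\ge1$ such that
\begin{equation}\label{onestep}
\xi_{j+1}\le B\,\xi_j\qquad(0\le j<a).
\end{equation}
We cannot afford to use \eqref{onestep} $a$ times. We shall use it essentially
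only where the $y_j$ grow quickly, and cross the earlier part of the orbit with
a single cross-ratio.

Fix $A\ge2$ with $A^\eps\ge B$. Let $k$ be the \emph{largest} index in $[2,a]$
such that $y_k\le Ay_{k-1}$. If there is none, let $k=1$.

\medskip\noindent
\emph{$1^{st}$ step.} We show that $\xi_{k-1}\lesssim A\,\xi_0$.

This is clear if $k=1$, so let $k\ge2$. The triple $f([y_0,z_0])$,
$f([z_0,y_1])$, $f([y_1,y_2])$ is of level $n$. By Fact~\ref{power}(a) and
\eqref{bounds}, its cross-ratio is at most
\[
\frac{|f([0,z_0])|}{|f([0,y_1])|}\asymp
\Bigl(\frac{g_{n+1}}{d_n}\Bigr)^\ell\lesssim\xi_0.
\]
After $(k-1)q_n-1<q_{n+1}$ iterates, the triple becomes $[y_{k-1},z_{k-1}]$,
$[z_{k-1},y_k]$, $[y_k,y_{k+1}]$, with cross-ratio
\[
\frac{z_{k-1}-y_{k-1}}{y_k-y_{k-1}}\cdot\frac{y_{k+1}-y_k}{y_{k+1}-z_{k-1}}
\ge\frac{\xi_{k-1}}{A}\Bigl(1-\frac{y_k}{y_{k+1}}\Bigr).
\]
If $k<a$, the maximality of $k$ gives $y_k/y_{k+1}<1/2$. If $k=a$, then
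$y_k/y_{k+1}<\alpha_{n-1}\le1-c_1$. In both cases Corollary~\ref{cor} yields
the claim.

\medskip\noindent
\emph{$2^{nd}$ step.} We show that
$\xi_a\lesssim\tau_{n+1}^{-\eps}\,\xi_{k-1}$, with a constant that may depend
on $\eps$.

We have $y_{j+1}>Ay_j$ for $k\le j<a$. Hence, by \eqref{bounds},
\[
A^{a-k}\le\frac{y_a}{y_1}\le\frac{g_{n-1}}{d_n}\lesssim
\frac{d_{n-1}}{d_{n+1}}=\frac1{\tau_{n+1}}.
\]
By \eqref{onestep},
$\xi_a\le B^{a-k+1}\xi_{k-1}\le B\,(A^{a-k})^\eps\,\xi_{k-1}$, and the claim
follows.

\medskip\noindent
\emph{$3^{rd}$ step.} We show that $\tau_{n+1}\lesssim\xi_a$.

Take $L=[\ul{2q_{n-1}+1},\ul1]$, $M=f([0,y_a])$ and $R=f([y_a,z_a])$. Since
$a\theta_n<\theta_{n-1}$, this triple is of level $n-1$. Its cross-ratio is at
most
\[
\frac{|R|}{|M\cup R|}\asymp1-\Bigl(\frac{y_a}{z_a}\Bigr)^\ell\le\ell\,\xi_a.
\]
The iterate $f^{q_{n-1}-1}$ sends its four endpoints to $\ul{3q_{n-1}}$,
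$\ul{q_{n-1}}$, $\ul{q_{n+1}}$ and $e_-$. Put $d'=\dist(\ul{3q_{n-1}},U)$. By
Lemma~\ref{short}, the new cross-ratio is
\[
\frac{d'-d_{n-1}}{d'-d_{n+1}}\cdot\frac{d_{n+1}}{d_{n-1}}
\ge\frac{c_0}{1+c_0}\,\tau_{n+1}.
\]
Corollary~\ref{cor} yields the claim.

\medskip
The three steps together give
$\tau_{n+1}\le C_\eps\,\tau_{n+1}^{-\eps}\,\xi_0$.
\end{proof}

\paragraph{Analysis of the Recurrence.} Let $\ell>2$. Fix $\eps>0$ so small
that $\delta=1-2(1+\eps)/\ell$ is positive, and put
\[
S_n=\frac{d_nd_{n-1}}{g_n^2}.
\]
By \eqref{bounds} and by Proposition~\ref{key}, respectively,
\begin{equation}\label{S}
1\lesssim S_n\lesssim\tau_{n+1}^{-2}\qquad\text{and}\qquad
\frac{S_{n+1}}{S_n}=\tau_{n+1}\Bigl(\frac{g_n}{g_{n+1}}\Bigr)^2
\lesssim\tau_{n+1}^{\delta}.
\end{equation}
It follows that $S_{n+1}\le C\,S_n^{1-\delta/2}$ for all $n\ge N$, with some
$C$ and $N$. By induction, $S_n\le\max(S_N,C^{2/\delta})$ for $n\ge N$. Thus
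$S_n\asymp1$, and \eqref{S} gives $\tau_{n+1}^\delta\gtrsim1$ for large $n$.
The finitely many remaining scalings are positive, so the second claim of
Theorem~\ref{main} is proved.\qed

\section{Proof of the First Claim of Theorem \ref{main}}

We compare the slopes of $f$ along two interlaced orbits, in the manner of
Denjoy's inequality. Again the estimate holds for every $\ell>1$.

\begin{proposition}\label{denjoy}
There is $\lambda\in(0,1)$ such that $g_n^\ell\lesssim\lambda^nd_nu_n$.
\end{proposition}

\begin{proof}
Let $q=q_n$, and let $G$ be the gap between $\ul{-q}$ and $U$. Then
$|f(G)|\asymp g_n^\ell$ and $|f^q(G)|=d_n$. The following products telescope:
\begin{equation}\label{products}
\prod_{j=1}^{q-1}s(f^j(G))\asymp\frac{d_n}{g_n^\ell},\qquad\qquad
\prod_{j=0}^{q-1}s(\ul{j-q})=\frac{|U|}{u_n}.
\end{equation}

For $0\le j<q$, the interval $f^j(G)$ lies immediately to the right of
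$\ul{j-q}$, and $\pi$ maps their union into $[j\rho-\theta_n,j\rho]$. These $q$
arcs are pairwise disjoint, by \eqref{sep} at level $n-1$. So along the arc
$\Sone\setminus U$, run from $e_+$ to $e_-$, the intervals $\ul{j-q}$ and
$f^j(G)$ alternate, and $G$ comes last. Omit $G$ and rename the others in order
of appearance:
\[
V_1,\ G_1,\ V_2,\ G_2,\ \dots,\ V_{q-1},\ G_{q-1},\ V_q.
\]
The $V_i$ are the intervals $\ul{-1},\dots,\ul{-q}$, and the $G_i$ are the
intervals $f(G),\dots,f^{q-1}(G)$.

Choose $t_i\in G_i$ with $Df(t_i)=s(G_i)$. Pair $G_i$ with $V_i$ if $t_i$ lies
in the first half of the arc $\Sone\setminus U$, and with $V_{i+1}$ otherwise.
No $V_i$ is used twice, and exactly one of them, say $V_p$, is left over. The
partner $V$ of $G_i$ lies between $t_i$ and the nearer endpoint of $U$, so
$\sup_Vr\le r(t_i)$. Let $H_i$ be the interval spanned by $G_i$ and $V$. By
Fact~\ref{power},
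\[
s(V)\le e^{C|H_i|}\,\omega(V)\,s(G_i),\qquad\text{where}\quad
\omega(V)=\frac1{|V|}\int_V\Bigl(\frac{r(x)}{\sup_Vr}\Bigr)^{\ell-1}dx\le1.
\]
The $H_i$ have disjoint interiors, and $s(V_p)\le\sup Df$. Multiplying these
inequalities and using \eqref{products}, we obtain
\[
\frac{|U|}{u_n}\lesssim\frac{d_n}{g_n^\ell}\prod_{i\ne p}\omega(V_i).
\]

Fix $N$ large. For $N\le k\le n$, the interval $\ul{-q_k}$ is one of the $V_i$,
and Lemma~\ref{apriori} gives
\[
\omega(\ul{-q_k})=\int_0^1\bigl(1-(1-\alpha_k)t\bigr)^{\ell-1}dt
\le\int_0^1(1-c_1t)^{\ell-1}dt=:\lambda<1.
\]
At most one of these intervals is $V_p$. Hence
$\prod_{i\ne p}\omega(V_i)\le\lambda^{n-N}$.
\end{proof}

Now let $\ell\le2$. Since $d_{n+1}<1$, Proposition~\ref{denjoy} and
\eqref{bounds} give, for large $n$,
\[
d_{n+1}^2\le d_{n+1}^\ell<g_n^\ell\lesssim\lambda^nd_nu_n
\lesssim\lambda^nd_{n-1}^2.
\]
So $\tau_{n+1}\lesssim\lambda^{n/2}$, which is the first claim of
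Theorem~\ref{main}.\qed

\end{document}
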